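\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sph}{\mathbb{S}}

\title[A short proof of the volume gap]{A short proof of the volume gap for minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:M^n\looparrowright\Sph^N$ be a closed minimal immersion that passes $m$ times through a point $p$, and let $\varphi_p=\langle f,p\rangle$. We give an elementary proof of the inequalities of Ge and Li,
$$
\Vol(M^n)\geq\frac{n+1}{n+2}\int_M\left(1+\varphi_p^2\right)\geq m\Vol(\Sph^n),
$$
together with both equality cases. After division by $\Vol(\Sph^n)$, the three quantities are the first term, the second term and the limit of a single sequence, and one integration by parts shows that this sequence is nonincreasing.
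\end{abstract}

\maketitle

\section{Introduction}

In 1982, Li and Yau \cite{LY} showed that \emph{a closed minimal surface in the unit sphere $\Sph^N$ with a point of multiplicity $m$ has area at least $4\pi m$}. Two years later, Cheng, Li and Yau \cite{CLY} found, in every dimension, a gap between the volume of a great sphere and the volumes of the other closed minimal submanifolds. For hypersurfaces, Yau \cite{Yau} conjectured that \emph{the second smallest volume is that of a minimal Clifford torus}. The case $n=2$ was completed by Marques and Neves \cite{MN}, and a proof in all dimensions has recently been announced in \cite{OAI}.

The non-embedded case of the conjecture follows from multiplicity estimates in higher dimensions. Nguyen \cite{Ng} obtained $\Vol(M^n)\geq m\Vol(\Sph^n)$ by comparing weighted monotonicity formulas. Ge and Li \cite[Theorem 1.2]{GL} proved the following sharper statement.

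\begin{thm}[Ge--Li \cite{GL}]\label{thm main}
Let $f:M^n\looparrowright\Sph^N\subset\mathbb{R}^{N+1}$, $1\leq n<N$, be a minimal immersion of a closed connected manifold. Suppose that $p\in f(M)$ has exactly $m$ preimages, and put $\varphi_p=\langle f,p\rangle$. Then
\begin{equation}\label{eq main}
\Vol(M^n)\geq\frac{n+1}{n+2}\int_M\left(1+\varphi_p^2\right)\geq m\Vol(\Sph^n).
\end{equation}
Each of the two inequalities is an equality exactly when $M^n$ is totally geodesic.
\end{thm}

The difficulty lies in the second inequality and in the equality cases. The proof in \cite{GL} derives the monotonicity formula of Choe and Gulliver \cite{CG} from the co-area formula, changes its weight by Nguyen's comparison lemma, and applies the result on two hemispheres. For the equality cases it uses the rigidity in an isoperimetric inequality of \cite{CG} and the structure of nodal sets of eigenfunctions. The sequel \cite{GL2} adds remainder terms to the estimate, and quotes the weighted comparison \cite[Theorem 3.5]{GL} to do so. It is also well known that the outer inequality $\Vol(M^n)\geq m\Vol(\Sph^n)$, without the middle term, follows from Euclidean monotonicity on the cone over $M$.

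The purpose of this paper is to prove Theorem \ref{thm main} with none of these tools. We work only with smooth functions on the whole of $M$. For integers $k\geq1$, set
\begin{equation}\label{eq def}
u=\frac{1+\varphi_p}{2}=1-\frac{|f-p|^2}{4}\in[0,1],\qquad
I_k=\int_Mu^k,\qquad
\Theta_k=\frac{I_k}{J_k},
\end{equation}
where $J_k>0$ is the value of $I_k$ for a great $n$-sphere through $p$.

\begin{thm}\label{thm sequence}
Under the assumptions of Theorem \ref{thm main},
$$
\Theta_1\geq\Theta_2\geq\Theta_3\geq\cdots,\qquad\lim_{k\to\infty}\Theta_k=m.
$$
The sequence is constant if $M^n$ is totally geodesic, and strictly decreasing otherwise.
\end{thm}

As we shall see, \eqref{eq main} is precisely the statement $\Theta_1\geq\Theta_2\geq m$.

\begin{rem}
The closest earlier argument that we know is due to Gimeno i Garcia and Palmer \cite{GP}. They integrate $\operatorname{div}(\varphi_p^{2k+1}\nabla\varphi_p)$ to compare the even moments of $\varphi_p$ with those on a great sphere. Even moments cannot distinguish $p$ from $-p$: their ratios tend to the average of the multiplicities at these two points, which may be only $m/2$. Our observation is that the moments of $1+\varphi_p$ also obey a two-term recursion, that they recover the full multiplicity, and that the second one is the integral in \eqref{eq main}. The step $\Theta_1\geq\Theta_2$ is the computation by which Ge and Li prove the first inequality in \eqref{eq main}. The weights $u^k$ play the role of the Gaussians in Huisken's monotonicity formula \cite{Hu}.
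\end{rem}

Section \ref{sect2} contains the integration by parts. In Section \ref{sect3} we compute the limit, treat the equality case, and deduce both theorems.

\section{A discrete monotonicity formula for minimal submanifolds in spheres}\label{sect2}

We keep the assumptions of Theorem \ref{thm main} and write $\varphi=\varphi_p$. Let $h$, $A$ and $\nabla^\perp$ be the second fundamental form, the shape operator and the normal connection of $M$ in $\Sph^N$, and let $S=|h|^2$. Along $M$, the constant vector $p$ splits orthogonally as
\begin{equation}\label{eq split}
p=\varphi f+\nabla\varphi+p^\perp,
\end{equation}
where $p^\perp$ is normal to $M$ and tangent to $\Sph^N$. We first recall the standard consequences of this splitting (cf. \cite{Ta}).

\begin{prop}\label{prop basic}
For every tangent vector $X$ of $M$,
\begin{equation}\label{eq hessian}
\nabla_X\nabla\varphi=-\varphi X+A_{p^\perp}X,\qquad
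h(X,\nabla\varphi)=-\nabla^\perp_Xp^\perp.
\end{equation}
Moreover,
\begin{equation}\label{eq basic}
\Delta\varphi=-n\varphi,\qquad\int_M\varphi=0,\qquad
|\nabla\varphi|^2=1-\varphi^2-|p^\perp|^2.
\end{equation}
\end{prop}

\begin{proof}
Differentiating \eqref{eq split} along $X$ and taking tangential and normal parts gives \eqref{eq hessian}. Since $A_{p^\perp}$ is trace-free, $\Delta\varphi=-n\varphi$, and so $\int_M\varphi=0$. The last identity expresses $|p|^2=1$.
\end{proof}

\begin{prop}\label{prop mono}
For every integer $k\geq1$,
\begin{equation}\label{eq mono}
\Theta_k-\Theta_{k+1}=\frac{k}{(4k+2n)J_k}\int_Mu^{k-1}|p^\perp|^2\geq0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq basic}, we have $\Delta u=\frac n2-nu$ and $|\nabla u|^2=u(1-u)-\frac14|p^\perp|^2$. Hence
$$
\operatorname{div}\left(u^k\nabla u\right)
=\left(k+\frac n2\right)u^k-(k+n)u^{k+1}-\frac k4u^{k-1}|p^\perp|^2,
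$$
and integration over $M$ gives
\begin{equation}\label{eq I}
\left(k+\frac n2\right)I_k-(k+n)I_{k+1}=\frac k4\int_Mu^{k-1}|p^\perp|^2.
\end{equation}
On a great $n$-sphere through $p$ we have $p^\perp\equiv0$, so there \eqref{eq I} reads
\begin{equation}\label{eq J}
\left(k+\frac n2\right)J_k=(k+n)J_{k+1}.
\end{equation}
Dividing \eqref{eq I} by this common value yields \eqref{eq mono}.
\end{proof}

\section{The volume gap and its equality cases}\label{sect3}

The limit of the sequence is found by Laplace's method.

\begin{lem}\label{lem limit}
We have $\lim_{k\to\infty}\Theta_k=m$.
\end{lem}

\begin{proof}
Choose disjoint coordinate balls $U_i=\{|y|<\delta\}$, $1\leq i\leq m$, centered at the preimages of $p$, in which the metric is Euclidean at $y=0$. Write the volume element as $\rho(y)\,dy$, so that $\rho(0)=1$. Since $f$ is an isometric immersion, $|f(y)-p|^2=|y|^2+o(|y|^2)$, and thus
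$$
u(y)=1-\tfrac14|y|^2+o(|y|^2).
$$
Taking $\delta$ small, we may assume that $0\leq u\leq e^{-|y|^2/8}$ and $\rho\leq2$ on each $U_i$. The substitution $y=z/\sqrt k$ and dominated convergence, with majorant $2e^{-|z|^2/8}$, give
$$
k^{n/2}\int_{U_i}u^k
=\int_{|z|<\delta\sqrt k}u\Big(\frac z{\sqrt k}\Big)^k\rho\Big(\frac z{\sqrt k}\Big)\,dz
\longrightarrow\int_{\mathbb{R}^n}e^{-|z|^2/4}\,dz=(4\pi)^{n/2}.
$$
On the compact set $M\setminus\bigcup_iU_i$ we have $u\leq c$ for some $c<1$, so this set contributes $O(k^{n/2}c^k)\to0$. Therefore $k^{n/2}I_k\to m(4\pi)^{n/2}$. Applied to a great sphere, the same statement says that $k^{n/2}J_k\to(4\pi)^{n/2}$.
\end{proof}

The next lemma is a spherical form of the familiar fact that a cone which is smooth at its vertex is flat. For $n\geq 2$ it can also be deduced from Obata's theorem \cite{Ob} and the Gauss equation. We give a direct proof.

\begin{lem}\label{lem rigidity}
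We have $p^\perp\equiv0$ if and only if $M^n$ is totally geodesic.
\end{lem}

\begin{proof}
Suppose that $p^\perp\equiv0$, and put $V=\nabla\varphi$. By Proposition \ref{prop basic},
$$
\nabla_XV=-\varphi X,\qquad h(V,\cdot)=0,\qquad V(u)=\tfrac12(1-\varphi^2)=(1-\varphi)u.
$$
The Codazzi equation now gives
$$
(\nabla_Vh)(X,Y)=(\nabla_Xh)(V,Y)=-h(\nabla_XV,Y)=\varphi\,h(X,Y).
$$
Hence $V(S)=2\varphi S$, and
$$
V(u^2S)=2(1-\varphi)u^2S+2\varphi u^2S=2u^2S.
$$
The left side vanishes at a maximum point of the nonnegative function $u^2S$, so $u^2S\equiv0$. As $u$ vanishes only on the finite set $f^{-1}(-p)$, it follows that $S\equiv0$.

Conversely, if $h\equiv0$, then $p^\perp$ is parallel by \eqref{eq hessian}. It vanishes at a preimage of $p$, and hence on all of the connected manifold $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm sequence}}]
Proposition \ref{prop mono} gives the monotonicity, and Lemma \ref{lem limit} gives the limit. At a zero of $u$ we have $p=-f$, so $p^\perp=0$ there. Thus, for each $k\geq1$, formula \eqref{eq mono} shows that $\Theta_k=\Theta_{k+1}$ if and only if $p^\perp\equiv0$. By Lemma \ref{lem rigidity}, this holds if and only if $M^n$ is totally geodesic.
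\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm main}}]
Since $\int_M\varphi=0$,
$$
I_1=\frac12\Vol(M^n),\qquad I_2=\frac14\int_M\left(1+\varphi^2\right).
$$
In particular $J_1=\frac12\Vol(\Sph^n)$, and then \eqref{eq J} gives $J_2=\frac{n+2}{4(n+1)}\Vol(\Sph^n)$. Therefore
$$
\Theta_1\Vol(\Sph^n)=\Vol(M^n),\qquad
\Theta_2\Vol(\Sph^n)=\frac{n+1}{n+2}\int_M\left(1+\varphi^2\right).
$$
By Theorem \ref{thm sequence}, we have $\Theta_1=\Theta_2=m$ if $M^n$ is totally geodesic, and $\Theta_1>\Theta_2>m$ otherwise.
\end{proof}

\begin{rem}
Connectedness, which is implicit in \cite{GL}, was used only in the last sentence of the proof of Lemma \ref{lem rigidity}. So \eqref{eq main} also holds for disconnected $M$, and either equality still forces $M$ to be totally geodesic. The converse can then fail, as is shown by two great $n$-spheres of which only one contains $p$.
\end{rem}

\end{document}
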